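\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\bE}{\mathbb E}\newcommand{\mk}{\mathrm k}\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
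\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\Fiber}{Fiber}
\DeclareMathOperator{\Nuc}{Nuc}\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\id}{\mathrm{id}}
\newcommand{\Catd}{\mathrm{Cat}_{\mathrm{st}}^{\mathrm{dual}}}
\newcommand{\CatE}{\mathrm{Cat}_{\cE}^{\mathrm{dual}}}
\newcommand{\PrL}{\mathrm{Pr}^L_{\mathrm{st}}}
\newcommand{\Kc}{K^{\mathrm{cont}}}\newcommand{\Uloc}{\cU_{\mathrm{loc}}}
\newcommand{\dlim}[1]{\varprojlim\nolimits_{#1}^{\mathrm{dual}}}
\newcommand{\dprod}[1]{\prod\nolimits_{#1}^{\mathrm{dual}}}
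\newcommand{\fcolim}[1]{\text{``}\varinjlim_{#1}\text{''}\,}
\newcommand{\flim}[1]{\text{``}\varprojlim_{#1}\text{''}\,}
\newcommand{\xto}{\xrightarrow}\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}

\title{Localizing invariants of Mittag-Leffler limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov proved that $K$-theory commutes with the limit of a strongly Mittag-Leffler sequence of dualizable categories. His hypothesis consists of a pro-constancy condition and an adjointability condition. We prove that the first condition alone suffices, both for $K$-theory and for the universal finitary localizing invariant. This gives the $K$-theory of nuclear modules for an arbitrary two-sided ideal in an associative ring, and more generally for an arbitrary map of $\bE_1$-rings.

We also prove that every inverse sequence of dualizable categories has a canonical replacement with the same limit which satisfies the pro-constancy condition. Finally, we show that this condition is necessary for surjective sequences of finite-dimensional commutative local algebras.
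\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a noetherian commutative ring with an ideal $I.$ The continuous $K$-theory of $\Spf(R^\wedge_I)$ is the spectrum $\varprojlim_n K(R/I^n).$ Confirming a conjecture of Clausen and Scholze, Efimov \cite{E25} identified it with the $K$-theory of a single category, that of nuclear modules. One version of this category is the limit of the derived categories $\cC_n=D(R/I^n),$ taken in the category $\Catd$ of dualizable categories. For this version the theorem says that the map
\begin{equation}\label{eq:comparison}
\Kc(\dlim{n}\cC_n)\to\varprojlim_n\Kc(\cC_n)
\end{equation}
is an isomorphism. Here $\Kc$ is the extension of $K$-theory to dualizable categories constructed in \cite{E24}.

Our subject is the map \eqref{eq:comparison} for a general inverse sequence in $\Catd.$ Write $F_{mn}:\cC_m\to\cC_n$ for the transition functors and $F_{mn}^R$ for their right adjoints. By \cite[Corollary 6.2]{E25}, the map is an isomorphism when the sequence is \emph{strongly Mittag-Leffler}, which means the following.
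\begin{enumerate}[label=(ML\arabic*)]
\item For every $n,$ the inverse system $(F_{mn}F_{mn}^R)_{m\geq n}$ is essentially constant in $\Fun^L(\cC_n,\cC_n).$
\item For all $n,k,$ the functor $\varprojlim_m F_{mk}F_{mn}^R:\cC_n\to\cC_k$ is strongly continuous and has a left adjoint.
\end{enumerate}
For modules over rings $R_n,$ condition (ML2) asks that the bimodules $\varprojlim_m R_n\otimes_{R_m}R_k$ be perfect on each side. It is a finiteness condition, and it typically fails for ideals which are not finitely generated.

Ben-Moshe \cite{BM26} verified both conditions for quotients of even $\bE_2$-rings, and Jin \cite{Jin26} verified them for certain towers of rigid categories. A continuity criterion of another kind, for towers of Karoubi localizations, is proved in \cite[Theorem A]{Chr26}. It applies to the chromatic and telescopic towers, which are not strongly Mittag-Leffler.

We call a sequence \emph{Mittag-Leffler} if it satisfies (ML1). Our main result removes (ML2).

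\begin{theo}\label{th:main_intro}
The map \eqref{eq:comparison} is an isomorphism for every Mittag-Leffler sequence in $\Catd.$ The same holds for the universal finitary localizing invariant over any rigid base.
\end{theo}

A sequence of quotient functors satisfies (ML1) trivially, so the theorem treats localizations and strongly Mittag-Leffler sequences together. In view of \cite{Chr26}, we claim no priority for the case of localizations.

The proof in \cite{E25} goes through the statement that the functor
\begin{equation}\label{eq:Calkin}
\varprojlim_n\cC_n^\kappa\to\varprojlim_n\Calk_\kappa^{\mathrm{cont}}(\cC_n)
\end{equation}
is a homological epimorphism. This statement is also the hypothesis of \cite[Theorem 6.1]{E25}, and \cite[Remark 5.2]{E25} announces it under a weakened form of (ML2). Under (ML1) alone it is false (Proposition \ref{prop:free_algebra}), so a different argument is needed.

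The first application concerns nuclear modules. Let $R\to S$ be a map of $\bE_1$-rings with fiber $I.$ In Section \ref{sec:neighbourhoods} we define a sequence of $\bE_1$-rings $R_n=R/I^{\otimes 2^n},$ where the tensor powers are derived and taken over $R.$ We put $\Nuc(R^\wedge_I)=\dlim{n}\Mod_{R_n}.$

\begin{theo}\label{th:Nuc_intro}
For any map of $\bE_1$-rings $R\to S$ with fiber $I$ we have
\[
\Kc(\Nuc(R^\wedge_I))\cong\varprojlim_n K(R/I^{\otimes 2^n}).
\]
\end{theo}

If $R$ is a commutative ring and $I$ is a finitely generated ideal, this is \cite[Corollary 6.3]{E25}; see Proposition \ref{prop:Koszul}. If $I$ is any two-sided ideal which is flat on one side, the right hand side is $\varprojlim_n K(R/I^n).$

The same construction applies to any strongly continuous functor $\cD\to\cT.$ It produces the infinitesimal neighbourhoods $\cT^{(2^n)}$ of $\cT$ in $\cD,$ and it leads to a statement with no hypothesis on the sequence.

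\begin{theo}\label{th:arbitrary_intro}
Let $(\cC_n)$ be any inverse sequence in $\Catd,$ with limit $\cL.$ Let $\wt\cC_n=\cC_n^{(2^n)}$ be the infinitesimal neighbourhoods of $\cC_n$ in $\cL.$ Then $(\wt\cC_n)$ is Mittag-Leffler and $\cL\simeq\dlim{n}\wt\cC_n.$ In particular,
\[
\Kc(\dlim{n}\cC_n)\cong\varprojlim_n\Kc(\wt\cC_n).
\]
\end{theo}

One cannot replace $\wt\cC_n$ by $\cC_n$ here, even for surjections of artinian rings. In the following class (ML1) is exactly the right condition.

\begin{theo}\label{th:necessity_intro}
Let $\mk$ be a field. Let $(R_n)$ be an inverse sequence of finite-dimensional commutative local $\mk$-algebras with residue field $\mk$ and surjective transition maps. The following are equivalent.
\begin{enumerate}
\item The map $\Kc(\dlim{n}D(R_n))\to\varprojlim_n K(R_n)$ is an isomorphism.
\item The sequence $(D(R_n))$ is Mittag-Leffler.
\item The ring $\varprojlim_n R_n$ is noetherian.
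\end{enumerate}
\end{theo}

Two parts of \cite{E25} are not extended here. We do not treat non-finitary localizing invariants, nor the original, smaller category of nuclear modules of Clausen and Scholze.

The proof of Theorem \ref{th:main_intro} has two steps. First we show that $\dlim{n}\cC_n\to\varprojlim_n\cC_n$ is a quotient functor. The argument imitates the classical proof that an increasing union of compact Hausdorff spaces is normal. Then we apply an Eilenberg swindle to a category of null sequences in $\dlim{n}\cC_n.$ This step is modelled on the summation of null sequences in the solid formalism of Clausen and Scholze, and on Emmanouil's characterization of the Mittag-Leffler condition by means of countable direct sums \cite{Em96}.

Section \ref{sec:prelim} collects facts about limits of dualizable categories. Sections \ref{sec:ML} and \ref{sec:invariants} carry out the two steps above. Theorems \ref{th:Nuc_intro} and \ref{th:arbitrary_intro} are proved in Section \ref{sec:neighbourhoods}. Section \ref{sec:examples} contains the counterexamples and the proof of Theorem \ref{th:necessity_intro}.

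\section{Preliminaries on limits of dualizable categories}\label{sec:prelim}

\subsection{Notation and terminology}

Categories are $\infty$-categories, functors between stable categories are exact, and $\Hom$ denotes the mapping spectrum. A functor between presentable stable categories is \emph{continuous} if it preserves colimits, and \emph{strongly continuous} if its right adjoint does too. The latter are the morphisms of $\Catd.$ A \emph{quotient functor} is a continuous functor with a fully faithful right adjoint. An inverse system is \emph{essentially constant} if it is isomorphic to a constant pro-object; its limit is then preserved by every functor.

For a dualizable category $\cC,$ we write $\cY$ for the Yoneda embedding and $\hat\cY:\cC\to\Ind(\cC^{\omega_1})$ for the left adjoint to the colimit functor. A map $x\to y$ is \emph{compact} if it lifts to a map $\cY(x)\to\hat\cY(y)$ in $\Ind(\cC).$ We use the following facts from \cite[Section 1]{E24}.
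\begin{enumerate}[label=(D\arabic*)]
\item If $\hat\cY(y)=\fcolim{i}y_i,$ then the maps $y_i\to y$ are compact, and so is $y_i\to y_j$ for fixed $i$ and large $j.$ A compact map is a composition of two compact maps through an $\omega_1$-compact object. Strongly continuous functors commute with $\hat\cY.$
\item Filtered colimits in $\Catd$ are computed in $\PrL$ and preserve short exact sequences. If $j_\alpha$ are the functors to the colimit, then $\id\cong\varinjlim_\alpha j_\alpha j_\alpha^R.$
\item Let $\gamma:\cD\to\cT$ be strongly continuous, where $\cD$ is dualizable and the image of $\gamma$ generates $\cT.$ Then $\cT$ is dualizable. Since $\gamma^R$ is conservative, a continuous functor $H$ out of $\cT$ is strongly continuous whenever $H\gamma$ is.
\item A dualizable category satisfies (AB6): products distribute over filtered colimits.
\end{enumerate}
We also use that a filtered colimit in a stable category vanishes if each term maps by zero to some later term.

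\subsection{Sequential limits}

Let $(\cC_n)_{n\geq0}$ be an inverse sequence in $\Catd.$ We put
\[
\cL=\dlim{n}\cC_n,\qquad \wh\cC=\varprojlim_n\cC_n,\qquad \cA=\varprojlim_n\cC_n^{\omega_1}\subset\wh\cC,
\]
where the last two limits are the usual ones. We denote by $p_n:\cL\to\cC_n$ the projections and by $p:\cL\to\wh\cC$ the induced functor.

The objects of $\cA$ are $\omega_1$-compact in $\wh\cC,$ and they generate it. Indeed, let $y\in\wh\cC,$ and let $x_n\to y_n$ be a non-zero map with $\omega_1$-compact source. For $m\geq n$ choose inductively a map $x_{m+1}\to y_{m+1}$ with $\omega_1$-compact source, together with a lift of $x_m\to y_m$ to $F_{m+1,m}(x_{m+1}).$ Then $(\varinjlim_m F_{mk}(x_m))_k\in\cA$ maps non-trivially to $y.$ Hence $\cA=\wh\cC^{\omega_1},$ and $\colim:\Ind(\cA)\to\wh\cC$ is a quotient functor.

By \cite[Theorem 1.91 and Proposition 1.84]{E24}, there is a strongly continuous fully faithful functor
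\[
\iota:\cL\to\Ind(\cA),\qquad p=\colim\circ\,\iota.
\]
Its image is generated by the objects $\fcolim{t\in\Q}x_t$ such that the maps $x_s\to x_t,$ $s<t,$ vanish in $\varprojlim_n\Calk^{\mathrm{cont}}_{\omega_1}(\cC_n).$ It is equivalent to require that these maps be \emph{levelwise compact}, i.e.\ compact in each $\cC_n.$ Indeed, a map is compact if and only if it vanishes in the Calkin category. By the Milnor sequence, a composition of two levelwise zero maps in a sequential limit is zero.

\begin{lemma}\label{lem:Q_diagram}
Let $\cJ$ be a class of levelwise compact maps in $\cA,$ such that every map in $\cJ$ is a composition of two maps in $\cJ.$ Then every map in $\cJ$ factors in $\Ind(\cA)$ through an object of $\cL.$
\end{lemma}

\begin{proof}
Repeated factorization extends such a map $x_0\to x_1$ to a diagram $(x_t)$ indexed by the dyadic rationals in $[0,1],$ with levelwise compact transition maps. The object $\fcolim{0<t<1}x_t$ lies in $\cL.$
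\end{proof}

\subsection{Countable products}

For a sequence of dualizable categories $\cD_m,$ let
\[
\Lambda:\prod_m\cD_m\to\dprod{m}\cD_m
\]
be the right adjoint to the natural functor. The following is essentially contained in \cite[Section 1.17]{E24}.

\begin{lemma}\label{lem:products}
\begin{enumerate}
\item A morphism $t$ between continuous functors out of $\dprod{m}\cD_m$ is zero if $t\Lambda$ is zero.
\item Let $G_m:\cD_m\to\cD'_m$ be strongly continuous functors. Denote by $G$ and $G_\times$ the induced functors on the dualizable and the usual products. Then $G\Lambda\cong\Lambda G_\times$ and $G^R\Lambda\cong\Lambda G_\times^R,$ compatibly with the counits.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply the previous subsection to the sequence of finite products, so that $\cA=\prod_m\cD_m^{\omega_1}.$ The restriction of $\Lambda$ to $\cA$ is $\iota^R\cY.$ If $t\Lambda=0,$ then the morphism $t\iota^R$ of continuous functors on $\Ind(\cA)$ is zero. Hence so is $t\cong t\iota^R\iota.$ This proves (i).

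Let $x=(x_m)$ and $\hat\cY(x_m)=\fcolim{i}x_{m,i}.$ We claim that
\begin{equation}\label{eq:Lambda}
\iota\Lambda(x)\cong\fcolim{(i_m)_m}(x_{m,i_m})_m.
\end{equation}
Call the right hand side $X.$ By (D1) and Lemma \ref{lem:Q_diagram}, each of its terms maps to a later one through an object of $\cL.$ So $X$ vanishes in $\Ind(\cA)/\cL,$ i.e.\ $X\in\cL.$ By (AB6) for spectra, for $\ell\in\Ind(\cA)$ we have
\[
\Hom(\ell,X)\cong\prod_m\Hom(\ell_m,\hat\cY(x_m)),
\]
where $\ell_m$ is the image of $\ell$ in $\Ind(\cD_m^{\omega_1}).$ For $\ell\in\cL$ we have $\ell_m\cong\hat\cY(p(\ell)_m),$ so this spectrum is $\Hom(p(\ell),x).$ This proves \eqref{eq:Lambda}.

The isomorphism $G^R\Lambda\cong\Lambda G_\times^R$ comes from $pG\cong G_\times p.$ Its mate $G\Lambda\to\Lambda G_\times$ is an isomorphism by \eqref{eq:Lambda}, since each $G_m$ commutes with $\hat\cY.$ Mates are compatible with the counits.
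\end{proof}

\section{Mittag-Leffler sequences}\label{sec:ML}

\subsection{Pro-epimorphisms}

\begin{defi}
A cone $(\tau_n:\cD\to\cC_n)_n$ in $\Catd$ is a pro-epimorphism if for every $n$ the natural map
\[
\tau_n\tau_n^R\to\flim{m}F_{mn}F_{mn}^R
\]
is an isomorphism in $\Pro(\Fun^L(\cC_n,\cC_n)).$ A continuous functor out of $\cD$ is called discrete, with respect to this cone, if it is isomorphic to $G\tau_n$ for some $n$ and some continuous functor $G.$
\end{defi}

The target of a pro-epimorphism is a Mittag-Leffler sequence. A closely related condition on cones is studied in \cite{BM26}.

\begin{lemma}\label{lem:pro_epi}
A cone $(\tau_n)$ is a pro-epimorphism if and only if for every presentable stable $\cT$ the functor
\[
\varinjlim_m\Fun^L(\cC_m,\cT)\to\Fun^L(\cD,\cT)
\]
is fully faithful. In this case the discrete functors form a thick subcategory of $\Fun^L(\cD,\cT).$
\end{lemma}

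\begin{proof}
For continuous $G,H:\cC_n\to\cT,$ adjunction identifies the induced map on morphisms with
\[
\varinjlim_m\Hom(GF_{mn}F_{mn}^R,H)\to\Hom(G\tau_n\tau_n^R,H).
\]
This gives the ``only if'' direction. For the converse take $G=\id$ and apply the Yoneda lemma. The last assertion holds because a filtered colimit of idempotent-complete stable categories is idempotent-complete.
\end{proof}

The rest of this section is devoted to the following theorem.

\begin{theo}\label{th:quotient}
Let $(\cC_n)$ be a Mittag-Leffler sequence. Then $p:\cL\to\wh\cC$ is a quotient functor, and the cone $(p_n:\cL\to\cC_n)$ is a pro-epimorphism.
\end{theo}

Together with Lemma \ref{lem:pro_epi}, it shows that the Mittag-Leffler condition depends only on the pro-object $\flim{n}\cC_n.$

\subsection{Open and closed objects}

Let $\cC$ be dualizable. We identify $\Pro(\cC)$ with the opposite of the category of accessible exact functors $\cC\to\Sp.$ It has small limits and colimits, which are pointwise colimits and limits of functors respectively. We call an object \emph{open} if it lies in $\cC,$ and \emph{closed} if the corresponding functor is continuous. Both classes are stable subcategories. Colimits of open objects are open, and limits of closed objects are closed. For $y$ open we have $\Hom(\xi,y)=\xi(y).$

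\begin{lemma}\label{lem:one_level}
A map between open objects is compact if and only if it factors through a closed object. Any map $\xi\to y$ from a closed object to an open one factors as $\xi\to w\to\eta\to y,$ with $w$ open and $\eta$ closed.
\end{lemma}

\begin{proof}
A compact map out of $x$ factors through the closed object given by the functor $\Hom(\cY(x),\hat\cY(-)).$ If $\xi$ is closed and $\hat\cY(y)=\fcolim{i}y_i,$ then $\xi(y)=\varinjlim_i\xi(y_i).$ So any map $\xi\to y$ factors through a compact map $y_i\to y.$ Both assertions follow.
\end{proof}

For a strongly continuous functor $F,$ the functor $\Pro(F)$ is given by $M\mapsto MF^R.$ It preserves limits, colimits, open objects and closed objects. Its right adjoint is $\Pro(F^R),$ and its left adjoint is $M\mapsto MF.$ We put
\[
\cX=\varprojlim_n\Pro(\cC_n).
\]
Limits and colimits in $\cX$ are computed levelwise. An object of $\cX$ is called open or closed if all its components are. Thus the open objects form the category $\wh\cC.$

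\begin{lemma}\label{lem:adjoints}
The projection $\cX\to\Pro(\cC_n)$ has a right adjoint $\rho_n$ and a left adjoint $\lambda_n.$ If the sequence is Mittag-Leffler, then $\rho_n$ preserves open objects and $\lambda_n$ preserves closed objects. Explicitly, for $c$ open and $\eta$ closed,
\[
(\rho_nc)_k\cong\varprojlim_m F_{mk}F_{mn}^R(c),\qquad (\lambda_n\eta)_k\cong\eta\circ\varprojlim_m F_{mn}F_{mk}^R.
\]
\end{lemma}

\begin{proof}
The computation is the one in \cite[Proposition 5.5]{E25}. Write $F_{mk}$ also for $\Pro(F_{mk}),$ and put $(\rho_nv)_k=\varprojlim_{m\geq n,k}F_{mk}F_{mn}^R(v),$ with the limit taken in $\Pro(\cC_k).$ This is an object of $\cX,$ since the transition functors preserve limits. For $u\in\cX,$ restriction to the diagonal $m=k$ gives
\[
\Hom(u,\rho_nv)\cong\varprojlim_{m\geq k\geq n}\Hom(u_k,F_{mk}F_{mn}^Rv)\cong\varprojlim_{m\geq n}\Hom(u_m,F_{mn}^Rv)\cong\Hom(u_n,v).
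\]
Dually, $(\lambda_nv)_k$ is the colimit in $\Pro(\cC_k)$ of the objects $vF_{mn}F_{mk}^R,$ i.e.\ the limit of these functors.

For $N=\max(n,k)$ we have $F_{mk}F_{mn}^R\cong F_{Nk}(F_{mN}F_{mN}^R)F_{Nn}^R.$ Under (ML1) this system is essentially constant in $\Fun^L(\cC_n,\cC_k).$ The same holds with $n$ and $k$ interchanged. The remaining assertions follow.
\end{proof}

The next proposition is the analogue of normality.

\begin{prop}\label{prop:normality}
Let $(\cC_n)$ be Mittag-Leffler. Every map $a:\xi\to y$ in $\cX$ from a closed object to an open object factors as
\[
\xi\to z\to\zeta\to y,
\]
where $z\in\cA$ and $\zeta$ is closed.
\end{prop}

\begin{proof}
Fix $n.$ We first factor $a$ as $\xi\to\xi'\to y'\to y,$ with $\xi'$ closed and $y'$ open, in such a way that $\xi_n\to\xi'_n$ factors through an open object and $y'_n\to y_n$ factors through a closed object.

Factor $a_n$ as $\xi_n\to w\to\eta\to y_n$ by Lemma \ref{lem:one_level}, and put
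\[
y'=y\times_{\rho_ny_n}\rho_nw.
\]
This object is open by Lemma \ref{lem:adjoints}. By adjunction, the factorization of $a_n$ through $w$ gives a lift $a':\xi\to y'$ of $a.$ The counit shows that $y'_n\to y_n$ factors through $w\to y_n,$ hence through $\eta.$ Next factor $a'_n$ as $\xi_n\to w'\to\eta'\to y'_n,$ and put
\[
\xi'=\xi\sqcup_{\lambda_n\xi_n}\lambda_n\eta'.
\]
Dually to the above, $\xi'$ is closed and $a'$ extends to $\xi'.$ The map $\xi_n\to\xi'_n$ factors through $\xi_n\to\eta',$ hence through $w'.$

We apply this step for $n=0,1,2,\dots$ in turn, each time to the map $\xi'\to y'$ just obtained. We get sequences
\[
\xi=\xi^0\to\xi^1\to\cdots,\qquad y=y^0\leftarrow y^1\leftarrow\cdots,
\]
maps $a^k:\xi^k\to y^k$ with $a^0=a,$ and homotopies between $a^k$ and the composition $\xi^k\to\xi^{k+1}\to y^{k+1}\to y^k.$ Put $z'=\varinjlim_k\xi^k$ and $\zeta=\varprojlim_ky^k.$

For $k\geq n$ the map $\xi^k_n\to\xi^{k+1}_n$ factors through an open object. So $z'_n$ is a colimit of open objects, and $z'$ is open. Dually, $\zeta$ is closed. The maps $a^k$ and the homotopies define a point of
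\[
\varprojlim_k\Map(\xi^k,y^k)\simeq\Map(z',\zeta),
\]
and the composition $\xi\to z'\to\zeta\to y$ is $a.$

Finally, the functor $\Hom(\xi,-)=\varprojlim_n\xi_n((-)_n)$ on $\wh\cC$ commutes with $\omega_1$-filtered colimits. Hence $\xi\to z'$ factors through some $z\in\cA.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quotient}]
Let $\cJ$ be the class of maps in $\cA$ which factor through a closed object of $\cX.$ By Lemma \ref{lem:one_level} and Proposition \ref{prop:normality}, it satisfies the assumptions of Lemma \ref{lem:Q_diagram}.

Let $Z=\fcolim{i}z^i\in\Ind(\cA)$ be right orthogonal to $\cL.$ We claim that $\colim Z=0.$ As $\cC_n$ is dualizable, the continuous functors $\eta:\cC_n\to\Sp$ are jointly conservative. So it suffices to show that $\varinjlim_i\pi_0\eta(z^i_n)=0$ for all $n$ and $\eta.$

An element of $\pi_0\eta(z^i_n)$ is a map $\lambda_n\eta\to z^i.$ Its source is closed. By Proposition \ref{prop:normality} it factors through a map $z\to z^i$ in $\cJ.$ By Lemma \ref{lem:Q_diagram} the composition $\cY(z)\to\cY(z^i)\to Z$ factors through an object of $\cL,$ so it is zero. Thus $z\to z^j$ is zero for some $j\geq i,$ and our element vanishes in the colimit. This proves the claim.

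It follows that $\colim\circ\,\iota\iota^R\cong\colim.$ Therefore
\[
pp^R\cong\colim\circ\,\iota\iota^R\circ\colim^R\cong\colim\circ\colim^R\cong\id,
\]
and $p$ is a quotient functor. The right adjoint to $\wh\cC\to\cC_n$ is the restriction of $\rho_n.$ Hence
\[
p_np_n^R\cong(\rho_n(-))_n\cong\varprojlim_mF_{mn}F_{mn}^R,
\]
and the last system is essentially constant.
\end{proof}

\section{Localizing invariants of inverse limits}\label{sec:invariants}

Let $\cE$ be a rigid $\bE_1$-monoidal category, for example $\cE=\Sp.$ The category $\CatE$ of dualizable left $\cE$-modules is the category of $\cE$-modules in $\Catd$ \cite[Section 1.3]{E25}. So its limits and colimits are computed on the underlying categories. A localizing invariant is \emph{finitary} if it commutes with filtered colimits.

\begin{theo}\label{th:main}
Let $\cM$ be a dualizable category, and let $\Phi:\CatE\to\cM$ be a finitary localizing invariant which commutes with countable products. Let $(\cC_n)$ be an inverse sequence in $\CatE$ whose underlying sequence is Mittag-Leffler. Then
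\[
\Phi(\dlim{n}\cC_n)\xto{\sim}\varprojlim_n\Phi(\cC_n).
\]
\end{theo}

\subsection{Null sequences}

Put $\overline\N=\{-1,0,1,\dots,\infty\}.$ By a \emph{diagram} we mean a functor $\overline\N^{op}\to\CatE.$ We extend our sequence to a diagram $\cC$ by $\cC_{-1}=0$ and $\cC_\infty=\cL,$ so that $F_{\infty n}=p_n.$ For a function $\varphi:\N\to\overline\N$ we put
\[
\cP_\varphi=\dprod{m\in\N}\cC_{\varphi(m)}.
\]
For $\psi\geq\varphi$ we have the functor $F_{\psi\varphi}:\cP_\psi\to\cP_\varphi.$

Let $W$ be the set of functions $\varphi$ which tend to $\infty.$ We order it so that the smaller functions come later. It is directed, being closed under $\min.$ For $n\in\overline\N,$ regarded also as a constant function, we have a functor
\[
q_n:\cP_n\to\cQ_n:=\varinjlim_{\varphi\in W}\cP_{\min(\varphi,n)}.
\]
These functors form a map of diagrams $\cP\to\cQ.$

For finite $n,$ cofinality gives $\cQ_n\simeq\varinjlim_k\dprod{m\geq k}\cC_n.$ By (D2) we then have a short exact sequence, natural in $n,$
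\begin{equation}\label{eq:finite_level}
0\to\bigoplus_{m\in\N}\cC_n\to\cP_n\xto{q_n}\cQ_n\to0,
\end{equation}
where the first term is the coproduct in $\CatE.$ The following proposition is the only place in this section where the Mittag-Leffler condition is used.

\begin{prop}\label{prop:q_quotient}
The functor $q=q_\infty:\cP_\infty\to\cQ_\infty$ is a quotient functor.
\end{prop}

\begin{proof}
Put $p_\varphi=F_{\infty\varphi},$ and let $j_\varphi:\cP_\varphi\to\cQ_\infty$ be the natural functor, so that $q=j_\varphi p_\varphi.$ By (D2),
\[
\Cone(qq^R\to\id)\cong\varinjlim_{\varphi\in W}\ j_\varphi\circ\Cone(p_\varphi p_\varphi^R\to\id)\circ j_\varphi^R.
\]
For $\psi\geq\varphi$ the transition map is $j_\varphi t_{\psi\varphi}j_\varphi^R,$ where
\[
t_{\psi\varphi}:\Cone(p_\varphi p_\varphi^R\to F_{\psi\varphi}F_{\psi\varphi}^R)\to\Cone(p_\varphi p_\varphi^R\to\id)
\]
is induced by the counit. So it suffices to find, for each $\psi\in W,$ some $\varphi\in W$ with $\varphi\leq\psi$ and $t_{\psi\varphi}=0.$

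For $k\geq n$ let $t_{kn}$ be the analogous morphism between endofunctors of $\cC_n.$ By Theorem \ref{th:quotient}, for each finite $n$ there is a finite $n^+\geq n$ such that $t_{kn}=0$ for $n^+\leq k\leq\infty.$ We take $(-1)^+=-1$ and put
\[
\varphi(m)=\max\{n\leq m\mid n^+\leq\psi(m)\}.
\]
Then $\varphi\in W$ and $\varphi\leq\psi.$ By Lemma \ref{lem:products} (ii) we have
\[
t_{\psi\varphi}\Lambda\cong\Lambda\circ(t_{\psi(m)\varphi(m)})_m=0.
\]
Hence $t_{\psi\varphi}=0$ by Lemma \ref{lem:products} (i).
\end{proof}

Put $\cN_n=\ker(q_n)$ for $n\in\overline\N.$ We obtain a levelwise short exact sequence of diagrams
\begin{equation}\label{eq:ses}
0\to\cN\xto{e}\cP\to\cQ\to0.
\end{equation}
The category $\cN_\infty$ plays the role of the category of null sequences in $\cL.$

\subsection{The swindle}

For a diagram $\cB$ we put
\[
\delta(\cB)=\Fiber\Big(\Phi(\cB_\infty)\to\varprojlim_{n<\infty}\Phi(\cB_n)\Big).
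\]
The functor $\delta$ takes levelwise short exact sequences to fiber sequences. In particular it preserves finite products, so $\delta(f\oplus g)=\delta(f)+\delta(g)$ for parallel maps of diagrams $f,g.$ We have to prove that $\delta(\cC)=0.$

\begin{lemma}\label{lem:delta_Q}
We have $\delta(\cQ)=0.$
\end{lemma}

\begin{proof}
Put $X_n=\Phi(\cC_n),$ and for $U\subset\N\times\N$ put $X^U=\prod_{(m,n)\in U}X_n.$ Call $U$ \emph{large} if for each $n$ it contains $(m,n)$ for all but finitely many $m.$ For finite $n$ we have $\Phi(\cQ_n)\cong\varinjlim_k\prod_{m\geq k}X_n.$ So (AB6) in $\cM$ gives
\[
\prod_{n\in\N}\Phi(\cQ_n)\cong\varinjlim_{U\text{ large}}X^U,
\]
where the transition maps are the projections.

The finite-valued functions are cofinal in $W.$ For such a function $\varphi,$ the sets
\[
U_\varphi=\{(m,n)\mid n\leq\varphi(m)\},\qquad U'_\varphi=\{(m,n)\mid n<\varphi(m)\}
\]
are large. Every large set $U$ contains $U_\varphi\supset U'_\varphi$ for some $\varphi$: take $\varphi(m)$ to be the largest $n\in\{-1,\dots,m\}$ with $\{m\}\times\{0,\dots,n\}\subset U.$ Thus both families are cofinal among the large sets.

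For finite $k,$ the object $X_k$ is the fiber of $\id-F:\prod_{0\leq n\leq k}X_n\to\prod_{0\leq n<k}X_n,$ where $F$ is given by the transition maps. This presentation is natural in $k.$ Taking products, we get fiber sequences
\[
\Phi(\cP_\varphi)\cong\prod_mX_{\varphi(m)}\to X^{U_\varphi}\xto{\id-F}X^{U'_\varphi},
\]
natural in $\varphi.$ Their colimit is the sequence
\[
\Phi(\cQ_\infty)\to\prod_{n\in\N}\Phi(\cQ_n)\xto{\id-F}\prod_{n\in\N}\Phi(\cQ_n)
\]
associated with the cone $(\Phi(\cQ_\infty)\to\Phi(\cQ_n))_n.$ So this cone is a limit cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:ses} and Lemma \ref{lem:delta_Q}, the map $\delta(e)$ is an isomorphism.

The diagram $\cP$ is a countable product of copies of $\cC.$ So we have the diagonal $\Delta:\cC\to\cP,$ the inclusion of the zeroth factor $e_0:\cC\to\cP,$ and the shift $S:\cP\to\cP$ which inserts $0$ in the zeroth place. They satisfy
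\[
\Delta\cong e_0\oplus S\Delta.
\]
The map $e_0$ lands in $\cN,$ because a function in $W$ may take the value $-1$ at $0.$ The shift descends to $\cQ,$ by means of the map $W\to W,$ $\varphi\mapsto(-1,\varphi(0),\varphi(1),\dots).$ Hence it preserves $\cN.$ We write $e_0':\cC\to\cN$ and $S':\cN\to\cN$ for the induced maps.

By \eqref{eq:finite_level}, for finite $n$ we have the codiagonal $\sigma_n:\cN_n=\bigoplus_m\cC_n\to\cC_n,$ natural in $n.$ Since $\cC$ is a limit diagram, a map of diagrams to $\cC$ is the same as a map between the restrictions to finite $n.$ We therefore get a map $\sigma:\cN\to\cC.$ The isomorphisms $\sigma e_0'\cong\id$ and $\sigma S'\cong\sigma$ hold on the finite part, so they hold for the diagrams.

Consider the endomorphism $s=\delta(\sigma)\delta(e)^{-1}\delta(\Delta)$ of $\delta(\cC).$ We compute
\[
s=\delta(\sigma)\delta(e_0')+\delta(\sigma)\delta(S')\delta(e)^{-1}\delta(\Delta)=\id+s.
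\]
So the identity map of $\delta(\cC)$ is zero, and $\delta(\cC)=0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main_intro}]
The invariant $\Kc$ is finitary \cite{E24}. It commutes with countable products, for instance by \cite[Corollary 6.2]{E25} applied to the sequence of finite products; this rests on \cite[Theorem 1.3]{KW19}. For the universal finitary localizing invariant $\Uloc:\CatE\to\mathrm{Mot}^{\mathrm{loc}}_\cE,$ it is proved in \cite{E25b} that the target is dualizable and that $\Uloc$ commutes with products. So Theorem \ref{th:main} applies in both cases.
\end{proof}

\begin{cor}
Let $(\cC_n)$ be as in Theorem \ref{th:main}. For any finitary localizing invariant $\Psi$ with values in a presentable stable category, there is a cofiber sequence
\[
\Psi(\dlim{n}\cC_n)\to\Psi(\dprod{n}\cC_n)\xto{\id-\Psi(F)}\Psi(\dprod{n}\cC_n),
\]
where $F$ is the product of the transition functors.
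\end{cor}

\begin{proof}
For $\Psi=\Uloc$ this is Theorem \ref{th:main_intro}. Any $\Psi$ is the composition of $\Uloc$ with an exact functor.
\end{proof}

\section{Infinitesimal neighbourhoods}\label{sec:neighbourhoods}

\subsection{The square of an ideal}

Let $\tau:\cD\to\cT$ be a morphism in $\Catd.$ Denote by $\epsilon:\tau\tau^R\to\id$ its counit, and put $A=\tau^R\tau$ and $I=\Fiber(\id\to A).$ We construct the quotient of $\cD$ by the square of $I,$ using a lax pullback as in \cite{Tam18}.

Let $\cG$ be the presentable stable category of triples $(t,t',\theta),$ where $t,t'\in\cT$ and $\theta:t'\to\tau\tau^Rt.$ Colimits in $\cG$ are computed componentwise. Define
\[
\gamma:\cD\to\cG,\qquad\gamma(x)=(\tau x,\ \tau x,\ \tau x\to\tau\tau^R\tau x),
\]
where the map is induced by the unit. Its right adjoint is
\begin{equation}\label{eq:gamma_R}
\gamma^R(t,t',\theta)=\tau^Rt\times_{\tau^R\tau\tau^Rt}\tau^Rt',
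\end{equation}
which is continuous. Let $\cT^{(2)}\subset\cG$ be the localizing subcategory generated by the image of $\gamma.$ Let $F:\cT^{(2)}\to\cT$ be the functor $(t,t',\theta)\mapsto t.$ By (D3), we get a factorization of $\tau$ in $\Catd$:
\[
\cD\xto{\gamma}\cT^{(2)}\xto{F}\cT.
\]

This factorization is natural in $\cT.$ Indeed, a morphism $H:\cT_1\to\cT_2$ under $\cD$ has a mate $H\tau_1\tau_1^R\to\tau_2\tau_2^RH.$ The mate induces a continuous functor on triples which commutes with $\gamma$ and $F.$ Its restriction $\cT_1^{(2)}\to\cT_2^{(2)}$ is strongly continuous by (D3). We define $\cT^{(2^n)}$ by applying the construction $n$ times.

\begin{lemma}\label{lem:square}
\begin{enumerate}
\item The fiber of $\id\to\gamma^R\gamma$ is $I\circ I.$
\item The functor $\gamma:\cD\to\cT^{(2)}$ lies in the thick subcategory generated by the functors $G\tau$ with $G$ continuous.
\item The natural map $\tau\tau^R\to FF^R$ has a left inverse $\mu$ such that $\epsilon\mu$ is the counit of $F.$
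\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gamma_R} we have $\gamma^R\gamma\cong A\times_{AA}A,$ where the two maps $A\to AA$ are given by the unit on the left and on the right. So the fiber in (i) is the total fiber of the square $(\id\to A)\circ(\id\to A),$ which is $I\circ I.$ Part (ii) follows from the same formula, since $\gamma$ is a retract of $\gamma\gamma^R\gamma.$

The map $\epsilon\theta:t'\to t$ is an isomorphism on the image of $\gamma,$ hence on $\cT^{(2)}.$ So $\theta$ gives a morphism $\vartheta:F\to\tau\tau^RF$ which is a section of $\epsilon F.$ Define $\mu$ as the composition
\[
FF^R\xto{\vartheta F^R}\tau\tau^RFF^R\to\tau\tau^R.
\]
Then $\epsilon\mu$ is the counit of $F.$ Under the adjunction $\Hom(\tau\tau^R,\tau\tau^R)\cong\Hom(\tau,\tau\tau^R\tau),$ the composition $\tau\tau^R\to FF^R\xto{\mu}\tau\tau^R$ corresponds to $\vartheta\gamma.$ This is the map induced by the unit, so the composition is the identity.
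\end{proof}

\begin{cor}\label{cor:criterion}
Let $(\tau_n:\cD\to\cT_n)$ be a cone in $\Catd.$ Suppose that each transition functor $\cT_{n+1}\to\cT_n$ factors through $\cT_n^{(2)}\to\cT_n$ in the category of dualizable categories under $\cD.$ Then the cone is a pro-epimorphism.
\end{cor}

\begin{proof}
For $m\geq n,$ Lemma \ref{lem:square} (iii) applied to $\tau_m$ gives a map
\[
F_{m+1,n}F_{m+1,n}^R\to F_{mn}FF^RF_{mn}^R\xto{\mu}F_{mn}\tau_m\tau_m^RF_{mn}^R\cong\tau_n\tau_n^R.
\]
It is a left inverse of the natural map. Its composition with $\tau_n\tau_n^R\to F_{mn}F_{mn}^R$ is the transition map. Hence $\tau_n\tau_n^R\to\flim{m}F_{mn}F_{mn}^R$ is an isomorphism.
\end{proof}

\subsection{Nuclear modules}

Let $R\to S$ be a map of $\bE_1$-rings with fiber $I.$ We apply the construction to the extension of scalars $\Mod_R\to\Mod_S$ between the categories of right modules. The category $(\Mod_S)^{(2^n)}$ is generated by the image of $R,$ which is compact. So it is equivalent to $\Mod_{R_n}$ for an $\bE_1$-ring $R_n$ under $R,$ and these rings form an inverse sequence with $R_0=S.$ By Lemma \ref{lem:square} (i), as an $R$-bimodule,
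\[
R_n\cong\Cone(I^{\otimes_R2^n}\to R).
\]
We denote this ring by $R/I^{\otimes2^n}.$ For earlier constructions of multiplicative adic towers of ring spectra, see \cite{Laz01}.

\begin{proof}[Proof of Theorem \ref{th:Nuc_intro}]
By Corollary \ref{cor:criterion}, the sequence $(\Mod_{R_n})$ is Mittag-Leffler. So Theorem \ref{th:main_intro} applies.
\end{proof}

Suppose that $R$ is discrete and $S=R/I,$ where the two-sided ideal $I$ is flat on one side. Then $I^{\otimes k}\cong I^k,$ so $R_n=R/I^{2^n}.$ Next we check that our definition of $\Nuc(R^\wedge_I)$ extends that of \cite{E25}.

\begin{prop}\label{prop:Koszul}
Let $R$ be a commutative ring, $I=(a_1,\dots,a_r)$ and $S=R/I.$ Put $R'_n=\Kos(R;a_1^n,\dots,a_r^n)$ for $n\geq1.$ Then the sequences $(D(R_n))$ and $(D(R'_n))$ are pro-equivalent in $\Catd.$
\end{prop}

\begin{proof}
The cone $(D(R)\to D(R'_n))$ is a pro-epimorphism. For $R=\Z[x]$ and $I=(x)$ this is shown in the proof of \cite[Proposition 5.23]{E25}, and the general case follows by tensor products and base change. The cone $(D(R)\to D(R_n))$ is a pro-epimorphism by Corollary \ref{cor:criterion}.

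It suffices to show that the functors of each cone are discrete with respect to the other. Indeed, by Lemma \ref{lem:pro_epi} the factorizations then assemble into mutually inverse maps of pro-objects, and they are strongly continuous by (D3).

The map $R\to R_0$ factors through $R'_1.$ By Lemmas \ref{lem:square} (ii) and \ref{lem:pro_epi}, all the functors $D(R)\to D(R_n)$ are then discrete for the Koszul cone.

Conversely, $R'_n$ has finitely many non-zero homology modules, each annihilated by a power of $I.$ So it lies in the thick subcategory of $D(R)$ generated by the $R/I$-modules. Hence the endofunctor $-\otimes_RR'_n$ is discrete for the cone $(D(R)\to D(R_k))_k.$ This endofunctor is $\tau^R\tau$ for $\tau:D(R)\to D(R'_n),$ and $\tau$ is a retract of $\tau\tau^R\tau.$
\end{proof}

\subsection{Arbitrary inverse sequences}

Let $(\cC_n)$ be any inverse sequence in $\Catd,$ with limit $\cL.$ We put $\wt\cC_n=\cC_n^{(2^n)},$ where the neighbourhoods are formed with respect to $p_n:\cL\to\cC_n.$ The transition functors are the compositions
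\[
\cC_{n+1}^{(2^{n+1})}\to\cC_n^{(2^{n+1})}\to\cC_n^{(2^n)}.
\]
We have a cone $(\tau_n:\cL\to\wt\cC_n)$ and a map of sequences $(\wt\cC_n)\to(\cC_n)$ under $\cL.$

\begin{proof}[Proof of Theorem \ref{th:arbitrary_intro}]
By Corollary \ref{cor:criterion} the cone $(\tau_n)$ is a pro-epimorphism, so $(\wt\cC_n)$ is Mittag-Leffler. Let $\wt\cL$ be its dualizable limit, with projections $\wt p_n.$ We have functors $i:\cL\to\wt\cL$ and $r:\wt\cL\to\cL$ with $\wt p_ni\cong\tau_n$ and $ri\cong\id.$ We need to show that $ir\cong\id.$

By Theorem \ref{th:quotient} the cone $(\wt p_n)$ is a pro-epimorphism; the word ``discrete'' will refer to this cone. The functor $p_nr$ factors through $\wt p_n,$ so it is discrete. Applying Lemma \ref{lem:square} (ii) $n$ times, we see that $\tau_nr$ is discrete.

Now apply Lemma \ref{lem:pro_epi} to both cones. It shows that for any $\cT,$ precomposition with $i$ is fully faithful on the discrete functors $\wt\cL\to\cT.$ Take $\cT=\wt\cC_n$ and pass to the limit over $n.$ Then precomposition with $i$ is fully faithful on the compatible families of discrete functors $\wt\cL\to\wt\cC_n.$ The families $(\tau_nr)$ and $(\wt p_n)$ are of this kind, and both restrict to $(\tau_n).$ So they are isomorphic, which means that $ir\cong\id.$

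The assertion on $K$-theory now follows from Theorem \ref{th:main_intro}.
\end{proof}

\section{Counterexamples and necessity}\label{sec:examples}

Throughout this section $\mk$ is a field.

\subsection{Failure of the homological epimorphism}

Whether \eqref{eq:Calkin} is a homological epimorphism depends only on the pro-object $\flim{n}\cC_n.$ So the following sequence is not pro-equivalent to any sequence covered by \cite[Theorem 6.1]{E25}, nor to a strongly Mittag-Leffler one.

\begin{prop}\label{prop:free_algebra}
Let $R=\mk\langle x_1,x_2,\dots\rangle$ be the free algebra on countably many generators, with augmentation ideal $I.$ The sequence $\cC_n=D(R/I^n),$ $n\geq1,$ is Mittag-Leffler. However, \eqref{eq:Calkin} is not a homological epimorphism for any uncountable regular $\kappa.$
\end{prop}

\begin{proof}
The ideal $I$ is a free right module, so the first assertion follows from Section \ref{sec:neighbourhoods}.

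Let $P=(P_n)\in\cA,$ where $P_n$ is the free $R/I^n$-module with basis $e_1,e_2,\dots.$ Define $f:P\to P$ by $f(e_i)=\sum_{j\geq1}e_jx_i^j.$ Modulo $I^n$ only the terms with $j<n$ survive. So $f$ comes from a compatible system of elements of the discrete spectra
\[
\Hom(\cY(P_n),\hat\cY(P_n))\cong\bigoplus_j\Hom(P_n,R/I^n).
\]
Hence \eqref{eq:Calkin} sends $f$ to zero.

The ideal of maps annihilated by a homological epimorphism is idempotent \cite[Section 1.11]{E25}. So if \eqref{eq:Calkin} were one, we would have $f=gh$ with $h:P\to z$ and $g:z\to P$ levelwise compact. Modulo $I$ the map $g$ has finite rank, so some component $g_j$ of $g$ vanishes modulo $I.$

Now work modulo $I^{j+1}.$ The map $h$ factors through a perfect complex $c.$ The map $c\to R/I^{j+1}$ induced by $g_j$ lifts to $I/I^{j+1}.$ By compactness it lifts to the right ideal generated by $x_1,\dots,x_N,$ for some $N.$ But $g_jh(e_i)=x_i^j$ does not lie in this ideal for $i>N,$ a contradiction.
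\end{proof}

\subsection{Artinian algebras}

Let $B_d=\mk\oplus\mk^d$ be the trivial square-zero extension. These algebras form an inverse sequence via the coordinate projections, with limit $B_\infty=\mk\oplus\prod_{i\geq1}\mk.$

\begin{lemma}\label{lem:square_zero}
The functor $D(B_\infty)\to\dlim{d}D(B_d)$ is an equivalence.
\end{lemma}

\begin{proof}
For $d\leq\infty$ let $E_d$ be the free DG algebra on generators $y_i,$ $1\leq i<d+1,$ of cohomological degree $1,$ with zero differential. Every graded $E_d$-module has a free resolution of length one. Hence every object of $D(E_d)$ is isomorphic to its cohomology. For the same reason, a composition of two maps which vanish on cohomology is zero.

The resolution of $\mk$ shows that the derived endomorphism algebra of $\mk\in D(E_d)$ is $B_d.$ For finite $d$ the module $\mk$ is compact, so it generates a localizing subcategory equivalent to $D(B_d).$ The restriction $D(E_{d+1})\to D(E_d)$ induces on these subcategories the extension of scalars along $B_{d+1}\to B_d.$ Thus $\wh\cC=\varprojlim_dD(B_d)$ is a full subcategory of $\varprojlim_dD(E_d)\simeq D(E_\infty).$ Its projection to $D(B_0)=D(\mk)$ is the forgetful functor.

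Let $\cB\subset\cA$ be the thick subcategory generated by $\mk.$ Its objects are levelwise compact, so $D(B_\infty)\simeq\Ind(\cB)\subset\cL.$ It contains every finite-dimensional graded $E_\infty$-module.

Let $f$ be a levelwise compact map in $\cA.$ The image of $f$ on cohomology is a finite-dimensional graded module. So $f=f'+f'',$ where $f'$ factors through an object of $\cB$ and $f''$ vanishes on cohomology. It follows that a composition of two levelwise compact maps factors through an object of $\cB.$ Hence all the generators $\fcolim{t\in\Q}x_t$ of $\cL$ lie in $\Ind(\cB).$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:necessity_intro}]
Put $R=\varprojlim_nR_n.$ Let $\fm\subset R$ and $\fm_n\subset R_n$ be the maximal ideals. Put $V_n=\fm_n/\fm_n^2$ and $d_n=\dim V_n.$ The maps $V_{n+1}\to V_n$ are surjective.

If the numbers $d_n$ are bounded, then finitely many elements of $\fm$ generate every $R_n$ as an algebra. By linear compactness, $R$ is then a quotient of a power series ring in finitely many variables, so it is complete noetherian. Conversely, if $R$ is noetherian, then $d_n\leq\dim\fm/\fm^2.$ So (iii) is equivalent to the boundedness of $(d_n).$

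(iii)$\Rightarrow$(ii). The kernels of the maps $R\to R_n$ are $\fm$-primary and have zero intersection. By Chevalley's theorem on complete local rings, $(R_n)$ is pro-isomorphic to $(R/\fm^n).$ The sequence $(D(R/\fm^n))$ is pro-equivalent to a strongly Mittag-Leffler one by \cite[Proposition 5.23 and Lemma 5.26]{E25}. The Mittag-Leffler condition depends only on the pro-object.

(ii)$\Rightarrow$(i). This is Theorem \ref{th:main_intro}.

(i)$\Rightarrow$(iii). Suppose that $d_n\to\infty.$ Since $\fm_{n+1}^2\to\fm_n^2$ is surjective, the kernel of $R\to R_n$ surjects onto the kernel of $V_{n+1}\to V_n.$ So we can choose $a_1,a_2,\dots\in\fm$ such that, for each $n,$ the elements $a_1,\dots,a_{d_n}$ give a basis of $V_n,$ and $a_i$ vanishes in $R_n$ for $i>d_n.$ This identifies the sequence $(R_n/\fm_n^2)$ with $(B_{d_n}).$

For a vector space $V,$ consider the trivial square-zero extension $\mk\oplus V$ and the natural map
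\[
\chi:K_2(\mk\oplus V)\to\HH_2((\mk\oplus V)/\mk)\to\Tor_2^{\mk\oplus V}(\mk,\mk)=V\otimes V.
\]
The first arrow is the Dennis trace, which is multiplicative \cite[Section 8.4]{Lod}. The second is induced by the augmentation. In degree one the analogous map sends the unit $1+u$ to $u.$ The product on $\Tor$ is the shuffle product, so
\[
\chi(\{1+u,1+v\})=\pm(u\otimes v-v\otimes u).
\]

The sums $\sum_i\{1+a_{2i-1},1+a_{2i}\}$ are finite in each $K_2(R_n),$ and they define an element $c\in\varprojlim_nK_2(R_n).$ Its image in $V_n\otimes V_n$ has rank $2\lfloor d_n/2\rfloor,$ which is unbounded.

By the Milnor sequence, $c$ lifts to $\pi_2\varprojlim_nK(R_n).$ If (i) holds, then $c$ comes from $\Kc_2(\dlim{n}D(R_n)).$ By Lemma \ref{lem:square_zero}, its image in $\varprojlim_nK_2(B_{d_n})$ then comes from $K_2(B_\infty).$ So its images in $V_n\otimes V_n$ come from a single element of the algebraic tensor product $(\prod_i\mk)\otimes(\prod_i\mk).$ Such an element has finite rank, and this is a contradiction.
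\end{proof}

\end{document}
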